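\documentclass[a4paper,oneside,12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[a4paper,vmargin={3.5cm,3.5cm},hmargin={2.5cm,2.5cm}]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\Pb}{\mathbb P}
\newcommand{\cE}{\mathcal E}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\tmix}{t_{\mathrm{mix}}}
\newcommand{\tstop}{t_{\mathrm{stop}}}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\title{\textsc{Mixing and multiple intersection times are equivalent for planar graphs}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that $k$ independent copies of a reversible Markov chain on a planar graph, or on a graph with an excluded minor, visit a common vertex within $O(k)$ mixing times, whatever the degrees and conductances. On an infinite distributional limit of such graphs whose degree has a moment of order larger than one, any finite number of independent simple random walks share infinitely many vertices, even when the limit is transient.
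\end{abstract}

\section{Introduction}

Let $P$ be an irreducible, lazy and reversible Markov chain on $n\geq2$ states, with total variation mixing time $\tmix=\tmix(1/4)$. Its \emph{graph} joins $x\neq y$ whenever $P(x,y)>0$. Run $k$ independent copies of the chain until some vertex has been visited by all of them, not necessarily at the same moment. The \emph{$k$-fold intersection time} $t_k$ is the expectation of this time, maximized over the starting points. Our first result applies in particular to planar graphs, for which $h=5$.

\begin{theorem}\label{finite}
For every $h$ there is a constant $C$ such that, if the graph of $P$ has no $K_h$ minor, then
$$t_k\leq C\,k\,\tmix\qquad\text{for all }k\geq2.$$
Moreover, some vertex has expected hitting time at most $C\,\tmix\log n$ from every starting point.
\end{theorem}

Both bounds are attained, up to the constant, by square grids. Peres, Sauerwald, Sousi and Stauffer \cite{PSSS} proved that $\tmix\leq Ct_2$ for all lazy reversible chains, and that the two times are comparable on trees. Theorem \ref{finite} thus makes every $t_k$ comparable to $\tmix$ on any class of graphs excluding a minor. No other class has this property, see Section \ref{remarks}.

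Say that an infinite connected (multi)graph has the \emph{$k$-intersection} property if $k$ independent simple random walks, started anywhere, almost surely have infinitely many vertices in common.

\begin{theorem}\label{limit}
Let $(G,o)$ be an almost surely infinite distributional limit of finite connected (multi)graphs with no $K_h$ minor, rooted uniformly at random. If $\E[\deg(o)^{1+\delta}]<\infty$ for some $\delta>0$, then almost surely $G$ has the $k$-intersection property for every $k$.
\end{theorem}

To situate this statement, here are the relevant properties in decreasing order of strength, with the dimensions in which $\Z^d$ has them \cite{ET}:
$$\begin{array}{ccccccc}
\text{recurrence}&\Rightarrow&k\text{-intersection for all }k&\Rightarrow&2\text{-intersection}&\Rightarrow&\text{Liouville}\\
d\leq2&&d\leq2&&d\leq4&&\text{all }d.
\end{array}$$
Benjamini, Curien and Georgakopoulos \cite{BCG} reversed the last arrow for planar graphs. They suggested that planarity could be replaced by an excluded minor, and singled out distributional limits with unbounded degrees as the case of interest. Limits of planar graphs are recurrent when the degrees are bounded \cite{BS} or have an exponential tail \cite{GGN}. Lee \cite{Lee} extended this to excluded minors and found the sharp tail condition. Transience is already possible with stretched exponential tails \cite{GGN}, and it occurs for natural random maps with polynomial tails \cite{BuC}. To our knowledge, in the transient regime only the case $k=2$ of Theorem \ref{limit} was known, for planar limits, by combining \cite{BCG} with the Liouville property \cite{AHNR}. That case does not distinguish the plane from $\Z^4$. Theorem \ref{limit} shows that these graphs retain a strictly two-dimensional feature, the analog of the points of every finite multiplicity of planar Brownian motion \cite{DEK}.

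\section{Proofs}

Here is the plan. From a spectral gap we build a random path of bounded energy with independent endpoints, and the excluded minor forces two independent copies of it to cross. This part adapts the method of Biswal, Lee and Rao \cite{BLR}. The main new step is to show that the crossing points behave like a two-dimensional space: for their law, the Green function has the moments of a logarithmic singularity. Both theorems then follow from second moment computations.

\subsection{A two-dimensional measure}

Let $G=(V,E)$ be a finite connected graph with no $K_h$ minor, $h\geq3$, and with conductances $c_e>0$. Write $|df(e)|=|f(x)-f(y)|$ for $e=xy$, and $\cE(f)=\sum_ec_e|df(e)|^2$. Let $\pi$ be a probability measure on $V$, possibly vanishing at some vertices, such that
\begin{equation}\label{poincare}
\Var_\pi(f)\leq\Lambda\,\cE(f)\qquad\text{for all }f:V\to\R.
\end{equation}
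Put $Q(f)=\cE(f)+\int f^2d\pi$, and define the Green function $g$ of this form by $Q(g(x,\cdot),f)=f(x)$ for all $f$. It is symmetric and nonnegative, and $\int g(x,y)\pi(dy)=1$. In this subsection constants depend only on $h$ and $\Lambda$.

\begin{proposition}\label{green}
For every integer $k\geq1$ there is a probability measure $m$ on $V$ such that
$$\|g(x,\cdot)\|_{L^{2q}(m)}\leq C\sqrt{kq}\qquad\text{for all }x\in V\text{ and }1\leq q\leq k.$$
\end{proposition}

Call a random self-avoiding path $\gamma$, possibly reduced to a vertex, \emph{admissible} if its endpoints $A$ and $B$ are independent with law $\pi$. Set $\varphi(e)=\Pb(e\in\gamma)$ and $W=\sum_e\varphi(e)^2/c_e$.

\begin{lemma}\label{energy}
There is an admissible path with $W\leq C$.
\end{lemma}

\begin{proof}
We use the following consequence of the Klein--Plotkin--Rao theorem \cite{KPR}, see \cite{Rab} and \cite[Section 4]{BLR}. For any nonnegative edge lengths on $G$, with shortest path distance $d$, there is a $1$-Lipschitz function $f:V\to\R$ such that\footnote{This is usually stated for uniform $\pi$ and positive lengths. The general case follows by attaching many leaves with short edges and passing to the limit.} $\E[d(A,B)]\leq C\,\E|f(A)-f(B)|$.

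Choose an admissible path minimizing $W$ and give $e$ the length $\varphi(e)/c_e$. Let $\varphi'$ be associated with an admissible path which is always a geodesic for these lengths. Admissible laws form a convex set, so minimality gives $\sum_e\varphi(e)(\varphi'(e)-\varphi(e))/c_e\geq0$, that is, $W\leq\E[d(A,B)]$. The function $f$ above satisfies $|df(e)|\leq\varphi(e)/c_e$, hence $\cE(f)\leq W$. Therefore $W\leq C\sqrt{2\Var_\pi(f)}\leq C\sqrt{2\Lambda W}$.
\end{proof}

The next lemma is a variant of \cite[Lemma 3.2]{BLR}. Subdivisions are used in a similar way in \cite{KL}.

\begin{lemma}\label{cross}
Two independent copies of any admissible path share a vertex with probability at least $\kappa=\kappa(h)>0$.
\end{lemma}

\begin{proof}
Let $H$ be $K_h$ with every edge replaced by a path of three edges. Assign independent points of law $\pi$ to the vertices of $H$. Given these, assign independently to each edge of $H$ a copy of $\gamma$ conditioned to join the two corresponding points. Two edges with no common vertex then carry independent copies of $\gamma$. Suppose that all such pairs of paths are disjoint. For each vertex $v$ of $K_h$, let $T_v$ be the union of the paths carried by the edges at $v$. These sets are connected and pairwise disjoint. The path carried by the middle edge of $vw$ meets $T_v$ and $T_w$, and avoids all other sets $T_u$ and all other middle paths. This yields a $K_h$ minor, which is impossible. By the union bound we may take $\kappa=|E(H)|^{-2}$.
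\end{proof}

\begin{proof}[Proof of Proposition \ref{green}]
Let $\Pb$ be the law of the path given by Lemma \ref{energy}.

\emph{The space of crossings.} Starting from the support of $\Pb$, discard one at a time any path for which the remaining paths meeting it have total probability less than $\kappa/2$. Discarding $\gamma$ removes intersecting pairs of total mass less than $\kappa\Pb(\gamma)$. By Lemma \ref{cross} we therefore end with a nonempty set $\Gamma$ of paths, in which the \emph{partners} of each path, namely the paths of $\Gamma$ meeting it, have probability at least $\kappa/2$. From now on every path carries an independent uniform label in $[0,1]$, so that $\Pb$ has no atoms. Let $\rho$ be $\Pb\otimes\Pb$ conditioned on the event that the two paths lie in $\Gamma$ and meet. This event has probability at least $\kappa^2/4$. For such a pair $z=(\gamma,\gamma')$, let $x(z)$ be the first common vertex in a fixed ordering of $V$, so that $x(\gamma,\gamma')=x(\gamma',\gamma)$.

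For $\gamma\in\Gamma$, order its partners $\gamma'$ by the position of $x(\gamma,\gamma')$ along $\gamma$, breaking ties by labels. For each $i\geq1$, cut them into $2^i$ consecutive \emph{$i$-blocks} of equal probability. Given $z=(\gamma,\gamma')$, let $I_i(z)$ be the smallest subpath of $\gamma$ containing $x(\gamma,\gamma'')$ for all $\gamma''$ in the $i$-block of $\gamma'$. Let also $I_0(z)=\gamma$. For fixed $\gamma$, different $i$-blocks give edge-disjoint subpaths, so
\begin{equation}\label{block}
\rho\big(z:e\in I_i(z)\big)\leq C2^{-i}\varphi(e)\qquad\text{for all }i\geq0.
\end{equation}

An \emph{$i$-move} from $z=(\gamma,\gamma')$ samples $\gamma''$ from $\Pb$ conditioned on the $i$-block of $\gamma'$, and goes to $(\gamma'',\gamma)$. It preserves $\rho$, and both the old and the new crossing point lie on $I_i(z)$. Given $j\geq1$ and a pair $z_j$, define $z_{j-1},\dots,z_0$ by letting $z_{i-1}$ result from an $i$-move from $z_i$. Two consecutive moves resample both paths, and an $i$-block has probability at least $\kappa2^{-i-1}$. Hence for $i\leq j-2$ the law of $z_i$ is at most $C4^i\rho$, whatever $z_j$ is. This is the source of two-dimensionality, in the spirit of the Loomis--Whitney inequality. If the law of $z_j$ is at most $2\cdot4^j\rho$, then so is that of $z_{j-1}$, and we get
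\begin{equation}\label{density}
\text{law of }z_i\ \leq\ C4^i\rho\qquad\text{for all }0\leq i\leq j.
\end{equation}

\emph{The measure.} Define the cost
$$F_j(z)=\E\bigg[\sum_{i=0}^j2^i\sum_{e\in I_i(z_i)}\frac{\varphi(e)}{c_e}\ \bigg|\ z_j=z\bigg].$$
By the invariance of $\rho$, \eqref{block} and Lemma \ref{energy}, we have $\int F_j\,d\rho\leq C_1j$. Put $R_j=\sqrt{kj}+j^{3/2}/\sqrt k$. Since $j/R_j\leq\min(\sqrt{j/k},\sqrt{k/j})$, the sum of $j/R_j$ over $j\in\{1,2,4,8,\dots\}$ is at most $7$. Call $z$ \emph{good} if $F_j(z)\leq14C_1R_j$ for all these dyadic $j$. By Markov's inequality, good pairs have $\rho$-measure at least $1/2$. We let $m$ be the law of $x(z)$ when $z$ is sampled from $\rho$ conditioned to be good.

\emph{A capacity bound.} We claim that for dyadic $j$,
\begin{equation}\label{capacity}
m(f\geq1)\geq4^{-j}\quad\Longrightarrow\quad Q(f)\geq\frac1{CR_j}.
\end{equation}
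Sample $z_j$ from $\rho$ conditioned to be good and to satisfy $f(x(z_j))\geq1$. Then \eqref{density} holds, so by \eqref{block} the probability $\theta_i(e)$ that $e\in I_i(z_i)$ is at most $C2^i\varphi(e)$. For $\theta=\sum_{i=0}^j\theta_i$ we obtain
$$\sum_e\frac{\theta(e)^2}{c_e}\leq2\sum_e\sum_{i=0}^j\frac{\theta_i(e)}{c_e}\sum_{i'\leq i}\theta_{i'}(e)\leq C\sum_{i=0}^j2^i\sum_e\frac{\theta_i(e)\varphi(e)}{c_e}=C\,\E[F_j(z_j)]\leq CR_j.$$
Moving successively along $I_j(z_j),\dots,I_0(z_0)$ leads from $x(z_j)$ to the starting point $A_0$ of the first path of $z_0$. By \eqref{density}, the law of $A_0$ is at most $C\pi$. The Cauchy--Schwarz inequality now gives
$$1\leq\E|f(A_0)|+\sum_e\theta(e)|df(e)|\leq C\|f\|_{L^2(\pi)}+\sqrt{CR_j\,\cE(f)},$$
which proves \eqref{capacity} because $R_j\geq1$.

Finally, fix $x\in V$ and $s>0$, and take $f=\min(g(x,\cdot)/s,1)$. Comparing term by term, $Q(f)\leq Q(g(x,\cdot),f)/s\leq1/s$. Apply \eqref{capacity}, rounding $j$ up to a power of $2$, to get $m(g(x,\cdot)>CR_j)\leq4^{-j}$ for every integer $j\geq1$. Under $m$, the function $g(x,\cdot)$ is thus stochastically dominated by $CR_J$, where $J\geq1$ is geometric with $\Pb(J>j)=4^{-j}$. Since $\|J\|_p\leq Cp$ for $p\geq1$, we have $\|R_J\|_{2q}\leq C(\sqrt{kq}+q^{3/2}/\sqrt k)$, which is at most $2C\sqrt{kq}$ for $q\leq k$.
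\end{proof}

\subsection{Proof of Theorem \ref{finite}}

Let $\pi$ be the stationary law and $t$ the inverse of the spectral gap. We need two standard facts about lazy reversible chains \cite{LP}: $t\leq3\tmix$, and $P^{2\tmix}(x,y)\geq\pi(y)/4$ for all $x,y$. With the conductances $c_{xy}=t\pi(x)P(x,y)$, inequality \eqref{poincare} holds with $\Lambda=1$, and
$$g(x,y)=\frac1{1+t}\sum_{s\geq0}\Big(\frac t{1+t}\Big)^s\,\frac{P^s(x,y)}{\pi(y)}.$$
A \emph{run} is a trajectory $X_0,\dots,X_\tau$ started from $\pi$ and stopped at an independent time with $\Pb(\tau\geq s)=(t/(1+t))^s$. Let $\ell(x)$ be its number of visits to $x$ divided by $(1+t)\pi(x)$. The Markov property gives
\begin{equation}\label{run}
\E[\ell(x)]=1\qquad\text{and}\qquad\E[\ell(x)\ell(y)]\leq2g(x,y).
\end{equation}

A trajectory with any starting point contains a sequence of independent runs. To see this, observe it every $2\tmix$ steps, and accept a transition from $x$ to $y$ with probability $\pi(y)/(4P^{2\tmix}(x,y))$. Given the past, each attempt succeeds with probability $1/4$, and upon success the position has law $\pi$. Perform a run from there, and start again. The durations of these cycles are i.i.d., with an exponential tail at scale $\tmix$. Hence the first $2N$ runs are completed by time $CN\tmix$, except with probability at most $e^{-N}$.

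Consider now $k$ independent trajectories. For the $i$-th one, let $\ell_i$ and $\ell_i'$ be the averages of $\ell$ over its first $N$ runs and over its next $N$ runs, and put
$$Z_i(x)=1-(1-\ell_i(x))(1-\ell_i'(x)).$$
This variable may be negative, but it has mean $1$ and vanishes unless $x$ is visited by one of the $2N$ runs. Its advantage over $\ell_i(x)$ is that covariances get squared:
$$\E[Z_i(x)Z_i(y)]=1+\operatorname{Cov}(\ell_i(x),\ell_i(y))^2\leq1+\Big(\frac{1+2g(x,y)}N\Big)^2.$$
Take $m$ from Proposition \ref{green}, so that $\|1+2g\|_{L^{2q}(m\otimes m)}\leq C_2\sqrt{kq}$ for $q\leq k$, where $C_2\geq2$. Let $N=\lceil3C_2k\rceil$ and $Z=\int\prod_{i=1}^kZ_i(x)\,m(dx)$. Then $\E[Z]=1$ and, using $\binom kq\leq(ek/q)^q$,
$$\E[Z^2]\leq1+\sum_{q=1}^k\binom kq\Big(\frac{C_2^2kq}{N^2}\Big)^q\leq\sum_{q\geq0}\Big(\frac e9\Big)^q\leq2.$$
So $Z\neq0$ with probability at least $1/2$. From any starting points, the $k$ walks therefore have a common vertex by time $Ck\tmix$ with probability at least $1/2-ke^{-N}\geq1/4$. Repeating the experiment proves the bound on $t_k$.

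For the second assertion, apply Proposition \ref{green} with $q=k=\lceil\log n\rceil$ and pick $x$ with $m(x)\geq1/n$. Then $g(x,x)\leq Ckn^{1/2k}\leq C\log n$. By \eqref{run}, each run visits $x$ with probability at least $1/(2g(x,x))$, and Wald's identity concludes the proof. \qed

\subsection{Proof of Theorem \ref{limit}}

Put $\alpha=\delta/(4+4\delta)$. Below, constants $C$ depend only on $h$ and $\delta$, whereas those implicit in $O(\cdot)$ may depend on the law of $(G,o)$.

\emph{Cutting the graph.} Applying the separator theorem of \cite{AST} recursively, as in \cite{LT}, one can split any finite graph with no $K_h$ minor into components of at most $L$ vertices by deleting a proportion at most $CL^{-1/2}$ of its vertices. Passing to a subsequential limit, we get a random set $D=D_L$ of vertices of $G$ such that $(G,o,D)$ obeys the mass transport principle \cite{BS,AL}, the components of $G\setminus D$ have at most $L$ vertices, and $\Pb(o\in D)\leq CL^{-1/2}$. H\"older's inequality gives
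\begin{equation}\label{cut}
\E[\deg(o);\,o\in D]=O(L^{-2\alpha}).
\end{equation}

\emph{A zero-one law.} Bias the law by $\deg(o)$, for this paragraph only, so that it is stationary for the simple random walk $(X_n)$. Take $L=\lceil n^{1/\alpha}\rceil$. By \eqref{cut}, the event $\mathcal B$ that the walk visits $D$ by time $n$ has probability $O(1/n)$. Describe $X_n$ by the whole path on $\mathcal B$, and by its position in the component of $o$ otherwise. This bounds the mean entropy of $X_n$ by
$$\log2+\log L+\sum_{i<n}\E[\log\deg(X_i);\,\mathcal B]=o(n).$$
A stationary random graph whose mean entropy is finite and $o(n)$ is almost surely Liouville, by \cite[Theorem 3.2]{BC}, whose proof is unaffected by multiple edges. Now fix $k$. The probability that $k$ independent walks have infinitely many common vertices is harmonic in each starting point. It is therefore constant, and equal to $0$ or $1$ by L\'evy's zero-one law, as in \cite{BCG}. Assume for a contradiction that it is $0$ with positive probability. On this event $G$ is transient.

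\emph{Choice of a finite set.} Let $\cG(x,y)$ be the expected number of visits to $y$ from $x$, divided by $\deg(y)$, and define $\cG_S$ likewise for the walk killed on leaving $S$. Let $\varepsilon=\varepsilon(k,h,\delta)>0$ be the constant appearing at the end of the proof. Let $U$ be the set of vertices $x$ such that $\cG(x,x)\leq M$, the ball $B(x,2r)$ has at most $M$ vertices, and
\begin{equation}\label{apart}
\Pb\big(k\text{ independent walks from }x\text{ have a common vertex outside }B(x,r)\big)<\varepsilon.
\end{equation}
By our assumption we can fix $r$, and then $M$, so that $\Pb(o\in U)>0$. Let $\mu$ be the counting measure on $U$ and $\cD(f)=\sum_e|df(e)|^2$. For a finite set $S$ with $\mu(S)>0$, put
$$\lambda(S)=\min\Big\{\cD(f):\ f=0\text{ outside }S,\ \int f^2d\mu=1\Big\}>0.$$

Suppose that almost surely every component $K$ of $G\setminus D$ is joined to $D$ by at least $\eta\mu(K)$ edges. For each such edge, let its endpoint in $D$ send a unit mass, spread evenly over $K\cap U$. The mass transport principle yields $\eta\,\Pb(o\in U\setminus D)\leq\E[\deg(o);o\in D]$. So for large $L$, by \eqref{cut}, there is with positive probability a component $K$ with $\mu(K)>0$ and $O(L^{-2\alpha})\mu(K)$ boundary edges. Its indicator function shows that $\lambda(K)\mu(K)^\alpha=O(L^{-\alpha})$. We may thus fix a realization of $G$, which has no $K_h$ minor, and a finite set $K$ with $\lambda(K)\mu(K)^\alpha\leq1/(4M^2)$.

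Among the subsets of $K$ minimizing $\lambda(S)\mu(S)^\alpha$, choose $S$ minimal for inclusion, and write $\lambda=\lambda(S)$. Then $S$ is connected, $\lambda\leq1/(4M^2)$, and
\begin{equation}\label{FK}
\lambda(S')\geq\lambda\,\big(\mu(S)/\mu(S')\big)^\alpha\qquad\text{for all }S'\subset S\text{ with }\mu(S')>0.
\end{equation}
Let $\psi\geq0$ attain the minimum defining $\lambda(S)$. It satisfies $\psi(y)=\lambda\int\cG_S(y,x)\psi(x)\mu(dx)$, so it is positive and superharmonic on $S$.

\emph{Two consequences of \eqref{FK}.} First, we have
\begin{equation}\label{gap}
\cD(v)\geq2^\alpha\lambda\int v^2d\mu\qquad\text{if }v=0\text{ outside }S\text{ and }\int v\psi\,d\mu=0.
\end{equation}
This is trivial if $\mu(S)=1$. Otherwise, a function $v$ minimizing the Rayleigh quotient under these constraints is an eigenfunction, with eigenvalue $\lambda'$ say, and takes both signs on $U$. We may assume that $\mu(v>0)\leq\mu(S)/2$. Since $\cD(v_+)\leq\cD(v,v_+)=\lambda'\int v_+^2d\mu$, we get $\lambda'\geq\lambda(\{v>0\})\geq2^\alpha\lambda$.

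Second, Stampacchia's truncation argument gives
\begin{equation}\label{torsion}
u(y):=\int\cG_S(y,x)\,\mu(dx)\leq C_3/\lambda\qquad\text{for all }y,
\end{equation}
with $C_3=2/(1-4^{-\alpha})$. Indeed, let $a\geq0$, $S_a=\{u>a\}$ and $v=(u-a)_+$, and suppose that $\mu(S_a)>0$. With norms in $L^2(\mu)$,
$$\lambda(S_a)\|v\|^2\leq\cD(v)\leq\cD(u,v)=\int v\,d\mu\leq\mu(S_a)^{1/2}\|v\|.$$
By Chebyshev's inequality, $\mu(S_{a+b})\leq\mu(S_a)/4$ whenever $b\geq2/\lambda(S_a)$. Using \eqref{FK} inductively, we find $\mu(S_{a_n})\leq4^{-n}\mu(S)$ for $a_n=(2/\lambda)\sum_{i=0}^{n-1}4^{-\alpha i}$. This proves \eqref{torsion} on $U$, hence everywhere by the maximum principle.

\emph{Applying Proposition \ref{green}.} Give each edge $xy$ inside $S$ the conductance $\psi(x)\psi(y)/\lambda$, and let $\pi=\psi^2\mu$. The energy of this network is
$$\cE(f)=\frac{\cD(\psi f)-\cD(\psi,\psi f^2)}\lambda=\frac{\cD(\psi f)}\lambda-\int f^2d\pi.$$
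Thus \eqref{gap} gives \eqref{poincare} with $\Lambda=1/(2^\alpha-1)$. Moreover $Q(f)=\cD(\psi f)/\lambda$, so that
$$g(x,y)=\frac{\lambda\,\cG_S(x,y)}{\psi(x)\psi(y)}.$$
Let $m$ be given by Proposition \ref{green}, and sample $(x,y)$ from the probability measure $\pi(x)g(x,y)m(y)$. Each of the events
$$g(x,y)<1/4,\qquad\psi(y)>4C_3\psi(x),\qquad y\in B(x,r)$$
has probability at most $1/4$. This is clear for the first. For the second, the mean of $\psi(y)/\psi(x)$ is $\lambda\int u\,dm\leq C_3$. Given $y$, the third has probability
$$\lambda\sum_{x\in U\cap B(y,r)}\cG_S(y,x)\frac{\psi(x)}{\psi(y)}\leq\lambda M^2\leq\frac14.$$
Here we used that the sum has at most $M$ terms, and that each is at most $\cG_S(x,x)\leq M$ because $\psi$ is superharmonic on $S$.

Consequently there is $x\in U\cap S$ such that the set $Y$ of those $y\in S$ for which none of the three events occurs satisfies $\int_Yg(x,y)m(dy)\geq1/4$. By Cauchy--Schwarz and Proposition \ref{green}, $m(Y)\geq1/(Ck)$. Run $k$ independent simple random walks from $x$. Let $\xi_i(y)$ be the number of visits of the $i$-th walk to $y$ before it leaves $S$, divided by its expectation. For $y,y'\in Y$,
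$$\E[\xi_i(y)\xi_i(y')]\leq\frac{\cG_S(y,y')}{\cG_S(x,y')}+\frac{\cG_S(y,y')}{\cG_S(x,y)}\leq32C_3\,g(y,y').$$
So $\int_Y\prod_{i}\xi_i(y)\,m(dy)$ has mean $m(Y)$ and, by Proposition \ref{green}, second moment at most $(Ck)^k$. The walks therefore have a common vertex in $Y$ with probability at least $\varepsilon:=(Ck)^{-k-2}$, a constant which does not depend on $r$ or $M$. As $Y$ avoids $B(x,r)$, this contradicts \eqref{apart}. \qed

\section{Concluding Remarks}\label{remarks}

\paragraph{Sharpness.} On the square grid with $n=4^k$ vertices, $\tmix$ is of order $n$. A stationary walk visits a given vertex by time $T\geq n$ with probability at most $CT/(n\log n)$. The expected number of vertices common to $k$ such walks is then at most $4^k(CT/(nk))^k$, which is small unless $T$ is at least of order $kn$. Neither the factor $k$ nor the factor $\log n$ in Theorem \ref{finite} can be improved.

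\paragraph{A minor must be excluded.} If a finite connected graph has a $K_h$ minor, partition it into $h$ connected and pairwise adjacent parts. Put conductance $a$ on the edges inside the parts and total conductance $1$ between any two parts. Add loops so that the chain is lazy and all parts have equal weight. As $a\to\infty$ the chain equilibrates in a part long before leaving it, and behaves like a slowed down walk on $K_h$. The birthday problem then shows that $t_2/\tmix$ is at least of order $\sqrt h$.

\paragraph{Drift.} For any irreducible chain, let $\tstop$ be the optimal expected duration of a stopping rule producing an exact sample from $\pi$, from the worst starting point. It is comparable to the Ces\`aro mixing time \cite{LW}. The loop-erasure of the trajectory between two successive samples is admissible, so Lemma \ref{cross} gives $t_2\leq C\tstop$ on graphs with no $K_h$ minor, without reversibility. For larger $k$, however, reversibility is essential. On the cylinder $(\Z/w^2\Z)\times\{1,\dots,w\}$, let the walk move one step forward around the cycle with probability $1/2$, and otherwise take a lazy symmetric step in the second coordinate. Then $\tstop=O(w^2)$, while a first moment bound shows that $t_4$ is at least of order $w^{9/4}$.

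For the same reason, the hypothesis of Theorem \ref{limit} cannot be replaced by planarity and the Liouville property. On $\mathbb N\times\Z$, join $(i,j)$ to each of $(i+1,j)$ and $(i,j+1)$ by $2^i$ parallel edges. This planar graph is Liouville. The walk has a drift, crosses column $i$ in $O(1)$ steps on average, and visits a given vertex of it with probability $O(i^{-1/2})$. Four independent walks thus have only finitely many common vertices.

\paragraph{Heavier tails.} The moment assumption in Theorem \ref{limit} provides the polynomial rate in \eqref{cut}, and our proof needs that rate. Limits of simple planar graphs always have finite expected degree. We do not know whether this alone suffices: does every infinite distributional limit of finite simple planar graphs have the $k$-intersection property for all $k$?

\end{document}
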